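\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\Fin}{\mathfrak{Fin}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\hlim}[2]{\lim\nolimits_{#1}^{#2}}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}

\title{A cochain complex for $\Lambda$-functors of infinite groups}
\author{Claude}
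\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Oliver's spectral sequence relating the groups
$\Lambda^*(G;M)$ for a locally finite group $G$ to those for its finite
subgroups. An explicit resolution shows that for any group $G$, one can
compute $\Lambda^*(G;M)$ with cochains that are functions of finitely many
elements of $G$. The spectral sequence follows directly, as do Oliver's
comparison, extension, and vanishing theorems.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a prime $p$. The $p$-orbit category $\calo_p(G)$ of a group $G$
consists of the $G$-sets $G/P$, for all $p$-subgroups $P\le G$ (finite or
not), and the $G$-maps between them. A $\Z G$-module $M$ determines a
contravariant functor $F_M$ on this category, with
	\[ F_M(G/1)=\map_G(G,M)\cong M \qquad\text{and}\qquad
	F_M(G/P)=0 \quad\text{for $P\ne1$.} \]
Its higher limits are denoted $\Lambda^*(G;M)=\hlim{\calo_p(G)}*(F_M)$.

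Jackowski, McClure, and Oliver \cite{JMO} introduced these groups for
finite $G$, and Broto, Levi, and Oliver \cite{BLO} needed them for locally
finite $G$. While repairing the proof of \cite[Lemma 5.12]{BLO}, Oliver
\cite{Ol} established the four theorems below, which we letter as he does.
The purpose of this note is to prove them more simply. The principal one
reduces the locally finite case to the finite case; here $\Fin(G)$ denotes
the poset of finite subgroups of $G$.

\begin{Th}[Oliver] \label{ThA}
For every locally finite group $G$ and every $\Z G$-module $M$, one has a
first quadrant spectral sequence
	\[ E_2^{ij}=\hlim{\Fin(G)}i\bigl(\Lambda^j(-;M)\bigr)
	\Longrightarrow \Lambda^{i+j}(G;M). \]
\end{Th}

Theorem \ref{ThA} is a special case of Theorem \ref{t:union}. The obstacle
to proving it is that $\calo_p(G)$ need not be the union of the categories
$\calo_p(K)$ for $K\in\Fin(G)$. That union is the full subcategory
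$\calo_p^f(G)$ of orbits with finite stabilizers. In \cite{Ol}, the gap is
bridged by the next result, which is contained in Theorem \ref{t:fg} below.

\begin{Th}[Oliver] \label{ThB}
If every $p$-subgroup of a group $G$ is locally finite, then restriction
induces an isomorphism $\Lambda^*(G;M)\cong\hlim{\calo_p^f(G)}*(F_M)$ for
every $\Z G$-module $M$.
\end{Th}

The other two results concern extensions and vanishing. They are proved as
Theorems \ref{t:ext} and \ref{t:vanish}.

\begin{Th}[Oliver] \label{ThC}
For every quotient map $\chi\colon G\to G/H$ of locally finite groups and
every $\Z G$-module $M$, one has a first quadrant spectral sequence
	\[ E_2^{ij}=\hlim{\calo_p(G/H)}i
	\bigl(\Lambda^j(\chi^{-1}(-);M)\bigr)
	\Longrightarrow \Lambda^{i+j}(G;M). \]
\end{Th}

\begin{Th}[Oliver] \label{ThD}
If $G$ is locally finite, and some element of order $p$ in $G$ acts
trivially on the $\Z_{(p)}G$-module $M$, then $\Lambda^*(G;M)=0$.
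\end{Th}

The proof of Theorem \ref{ThA} in \cite{Ol}, the only earlier one that we
know, has three stages. First, a spectral sequence for directed unions of
categories is built with the help of a cofinality criterion (Lemma 1.6 and
Propositions 1.7 and 2.4 there). Next, this is combined with further
cofinality arguments to get a vanishing theorem for locally finite
$p$-groups (Proposition 3.4). Finally, the derived functors of a right Kan
extension are computed, and the vanishing theorem is fed into the resulting
Grothendieck spectral sequence to obtain Theorem \ref{ThB} (Theorems 2.5
and 3.6).

We replace these stages by one explicit resolution of $F_M$. It is built
from \emph{finite sequences of nonidentity elements that generate a
$p$-group}, and it is exact because a nontrivial stabilizer contains an
element that can be added to the front of a sequence. Its limit is a
complex for $\Lambda^*(G;M)$ whose cochains are functions of finitely many
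elements of $G$. When $G$ is locally finite, those elements lie in a finite
subgroup, so the obstacle described above does not arise. Thus our proof of
Theorem \ref{ThA} does not pass through Theorem \ref{ThB}, and uses no Kan
extensions, cofinality theorems, or earlier results about $\Lambda^*$. It
also applies to arbitrary groups, with ``finitely generated'' in place of
``finite''. It is, however, specific to $F_M$: we do not reprove the
results in \cite{Ol} about general functors.

The closest precedent for our complex is Grodal's formula \cite[Theorem
1.1]{Gr}, which computes $\Lambda^*(G;M)$, for $G$ finite and $M$
$p$-local, from the poset of nontrivial $p$-subgroups; see also
\cite[Proposition 3.2]{Ya}. Proposition \ref{p:model} is an analogue of
that formula in Borel cohomology, with chains of subgroups replaced by
sequences of elements. The idea of such a replacement is familiar from
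Dowker \cite{Do}. Neither result is used in the proofs. Lemma
\ref{l:cofree} is standard homological algebra (compare \cite{Mi} and
\cite[Proposition 1.2(c) and Lemma 1.4]{Ol}), and we include its proof.
Splitting an inverse system of cochains into one factor for each simplex,
as we do in Theorem \ref{t:union}, is a device also used in
\cite[Proposition 1.7]{Ol}. We follow Oliver in deducing Theorem \ref{ThD}
from the spectral sequence and the finite case in \cite{JMO}.

The background needed is collected in Section \ref{s:background}. The
resolution is constructed in Section \ref{s:resolution}, and the four
theorems are deduced in Section \ref{s:Lambda}.

\smallskip

\textbf{Notation:} A $p$-group is a group in which the order of every
element is a power of $p$. We write $Y^K$ for the set of points of a
$G$-set $Y$ fixed by $K\le G$, and $\pt$ for the $G$-set with one point.
For a finite sequence $x=(x_1,\dots,x_b)$ in $G$, we let $\gen{x}$ be the
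subgroup generated by its entries, and set
${}^ux=(ux_1u^{-1},\dots,ux_bu^{-1})$ for $u\in G$. Posets of subgroups are
viewed as categories whose morphisms are the inclusions. All cochain
complexes vanish in negative degrees.

\section{Background on limits and cohomology} \label{s:background}

A \emph{$\calc$-module}, for a small category $\calc$, is a contravariant
functor $\Phi$ from $\calc$ to abelian groups. Its higher limits
$\hlim\calc*(\Phi)$ are the cohomology groups of the bar complex
	\[ B^i(\calc;\Phi)=\prod_{d_0\to\cdots\to d_i}\Phi(d_0) \]
(see \cite[Appendix II, Proposition 3.3]{GZ}). The differential is
$\partial=\sum_k(-1)^k\partial^k$, where $\partial^k$ omits $d_k$, and
where $\partial^0$ in addition applies the map $\Phi(d_1)\to\Phi(d_0)$.

\begin{Defi} \label{d:cofree}
Fix an abelian group $M$. A $\calc$-module $\Phi$ is \emph{cofree} on a
family of objects $(c_s)_{s\in S}$ if it has the form
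	\[ \Phi(d)=\map\Bigl(\coprod_{s\in S}\Mor_\calc(c_s,d),\,M\Bigr). \]
\end{Defi}

\begin{Lem} \label{l:cofree}
Let $\calc$ be a small category.
\begin{enumerate}
\item[(a)] If $\Phi$ is cofree on $(c_s)_{s\in S}$, then
$\hlim\calc i(\Phi)=0$ for $i>0$, and the projections
$\coprod_s\Mor_\calc(c_s,d)\to S$ induce an isomorphism
$\map(S,M)\cong\lim_\calc(\Phi)$.

\item[(b)] For each cochain complex $\Phi^*$ of cofree $\calc$-modules,
there is a first quadrant spectral sequence
	\[ E_2^{ij}=\hlim\calc i\bigl(H^j(\Phi^*)\bigr) \Longrightarrow
	H^{i+j}\bigl(\hlim\calc{}(\Phi^*)\bigr). \]

\item[(c)] If, in {\rm(b)}, $\Phi^*$ is a resolution of $F$, then
$\hlim\calc*(F)\cong H^*(\lim_\calc(\Phi^*))$. This isomorphism is natural
with respect to a functor $\iota\colon\calc'\to\calc$ together with a chain
map from $\Phi^*\circ\iota$ to a cofree resolution over $\calc'$.
\end{enumerate}
\end{Lem}

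\begin{proof}
\textbf{(a)} An element of $B^i(\calc;\Phi)$ is an $M$-valued function of
pairs $(s,\,c_s\to d_0\to\cdots\to d_i)$. Augment the bar complex by
$B^{-1}=\map(S,M)$, and set
	\[ (hf)(s,\,c_s\to d_0\to\cdots\to d_{i-1}) =
	f(s,\,c_s\xrightarrow{\Id}c_s\to d_0\to\cdots\to d_{i-1}) \]
for $f\in B^i$ and $i\ge0$. Then $h\partial+\partial h=\Id$, so the
augmented complex is exact.

\smallskip\noindent
\textbf{(b,c)} Consider the double complex $B^i(\calc;\Phi^j)$ and the
inclusions
	\[ B^*(\calc;H^0(\Phi^*)) \too \Tot B^*(\calc;\Phi^*)
	\longleftarrow \hlim\calc{}(\Phi^*). \]
The one on the right is a quasi-isomorphism by (a). Since $B^i(\calc;-)$ is
exact, taking cohomology first in $j$ and then in $i$ gives the spectral
sequence in (b). If $H^j(\Phi^*)=0$ for $j>0$, then the inclusion on the
left is also a quasi-isomorphism. Both inclusions are natural in the sense
stated, and (c) follows.
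\end{proof}

When $T$ is a $G$-set and $M$ is a $\Z G$-module, we let $G$ act on
$\map(T,M)$ by $(uf)(t)=u\cdot f(u^{-1}t)$. If $K\le G$ and $T$ is a
$K$-set, then $f\mapsto(u\mapsto(uf)|_T)$ identifies $\map(G\times_KT,M)$
with the module coinduced from $\map(T,M)$. So Shapiro's lemma
\cite[Proposition III.6.2]{Br} says that restriction is an isomorphism
	\begin{equation} \label{e:Shapiro}
	H^*\bigl(G;\map(G\times_KT,M)\bigr) \xrightarrow{\ \cong\ }
	H^*\bigl(K;\map(T,M)\bigr).
	\end{equation}

\section{A resolution over the orbit category} \label{s:resolution}

From now on, $G$ is an arbitrary group and $M$ is a $\Z G$-module.

\begin{Defi} \label{d:D}
For $b\ge0$, let $T_b(G)$ be the set of sequences $x=(x_1,\dots,x_b)$ of
nonidentity elements of $G$, repetitions allowed, such that $\gen{x}$ is a
$p$-group. In particular, $T_0(G)$ consists of the empty sequence. For a
$G$-set $Y$, set
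	\[ T_b(G,Y)=\{(x,y) \mid x\in T_b(G),\ y\in Y^{\gen{x}}\}, \]
with $G$-action $u(x,y)=({}^ux,uy)$. The $\Z G$-modules
$N^b(Y)=\map(T_b(G,Y),M)$ form a cochain complex, with
	\[ (\delta f)(x_0,\dots,x_b,y)=\sum_{k=0}^b(-1)^k
	f(x_0,\dots,\widehat{x_k},\dots,x_b,y). \]
Define
	\[ D^*(G,Y)=\Tot C^*(G;N^*(Y)) \qquad\text{and}\qquad
	D^*(G)=D^*(G,\pt), \]
where $C^a(G;N)=\map(G^a,N)$ is the usual complex of inhomogeneous group
cochains.
\end{Defi}

Thus if we set $S_n(G)=\coprod_{a+b=n}G^a\times T_b(G)$, then
	\begin{equation} \label{e:Dn}
	D^n(G,Y)=\map\Bigl(\coprod_{(g,x)\in S_n(G)}Y^{\gen{x}},\,M\Bigr),
	\qquad D^n(G)=\map(S_n(G),M).
	\end{equation}
For $K\le G$, each $K$-map $Y'\to Y$ induces a chain map $D^*(G,Y)\to
D^*(K,Y')$ by pulling back functions. In particular, $D^*(G,-)$ is a
complex of $\calo_p(G)$-modules.

\begin{Lem} \label{l:resolution}
Over $\calo_p(G)$, the complex $D^*(G,-)$ is a resolution of $F_M$.
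\end{Lem}

\begin{proof}
Let $Y=G/P$ for a $p$-subgroup $P$. Suppose first that $P\ne1$. For each
$y\in Y$, choose an element $z_y\ne1$ of the stabilizer $G_y$. Define
$h\colon N^{b+1}(Y)\to N^b(Y)$ by
	\[ (hf)(x_1,\dots,x_b,y)=f(z_y,x_1,\dots,x_b,y). \]
The right side is defined, since $z_y,x_1,\dots,x_b$ all lie in the
$p$-group $G_y$. We have $h\delta+\delta h=\Id$ (in degree $0$, this reads
$h\delta=\Id$). So $N^*(Y)$ is exact; for this, $h$ need not be
equivariant. Hence $\map(G^a,N^*(Y))$ is exact for each $a$, and so is the
total complex $D^*(G,Y)$.

If $P=1$, then no nonidentity element fixes a point of $Y$, so $N^b(Y)=0$
for $b>0$, and $D^*(G,Y)=C^*(G;\map(G,M))$. By \eqref{e:Shapiro} with
$K=1$ and $T=\pt$, the cohomology of this complex is concentrated in degree
$0$. There it is $\map_G(G,M)=F_M(G/1)$, and the automorphisms of $G/1$ act
on both by precomposition.
\end{proof}

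\begin{Prop} \label{p:model}
There is an isomorphism $\Lambda^*(G;M)\cong H^*(D^*(G))$, and it commutes
with restriction to subgroups of $G$.
\end{Prop}

\begin{proof}
For each $x\in T_b(G)$, the orbit $G/\gen{x}$ is an object of $\calo_p(G)$,
and $Y^{\gen{x}}=\map_G(G/\gen{x},Y)$. So \eqref{e:Dn} says that $D^n(G,-)$
is cofree on the family $(G/\gen{x})_{(g,x)\in S_n(G)}$. By Lemma
\ref{l:cofree}(a), the maps $Y\to\pt$ induce an isomorphism of complexes
	\[ D^*(G)\cong\hlim{\calo_p(G)}{}\bigl(D^*(G,-)\bigr). \]
The first claim now follows from Lemmas \ref{l:resolution} and
\ref{l:cofree}(c).

For $K\le G$, the restriction $\Lambda^*(G;M)\to\Lambda^*(K;M)$ is induced
by the functor $\iota\colon\calo_p(K)\to\calo_p(G)$ that sends $K/P$ to
$G\times_K(K/P)=G/P$, together with the identity on $M$. The inclusions
$K/P\subseteq G/P$ define a chain map $D^*(G,\iota(-))\to D^*(K,-)$. On
$H^0$ it is the identity of $M$ at the free orbit, and on limits it induces
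the restriction $D^*(G)\to D^*(K)$. So the second claim follows from the
naturality in Lemma \ref{l:cofree}(c).
\end{proof}

\section{Consequences for \texorpdfstring{$\Lambda$}{Lambda}-functors}
\label{s:Lambda}

Theorem \ref{ThA} is the case of the following theorem where $G$ is locally
finite and $H_0=1$.

\begin{Thm} \label{t:union}
Let $H_0$ be a finitely generated subgroup of a group $G$, and let $\calk$
be the poset of finitely generated subgroups of $G$ containing $H_0$. For
every $\Z G$-module $M$, one has a first quadrant spectral sequence
	\[ E_2^{ij}=\hlim{\calk}i\bigl(\Lambda^j(-;M)\bigr)
	\Longrightarrow \Lambda^{i+j}(G;M). \]
\end{Thm}

\begin{proof}
For $s\in S_n(G)$, let $K_s\in\calk$ be the subgroup generated by $H_0$ and
the $n$ entries of $s$. For each $K\in\calk$,
	\[ S_n(K)=\{s\in S_n(G)\mid K_s\le K\}
	=\coprod_{s\in S_n(G)}\Mor_\calk(K_s,K). \]
Hence $K\mapsto D^*(K)$ is a complex of cofree $\calk$-modules, and its
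limit is $D^*(G)$ by Lemma \ref{l:cofree}(a). Now apply Lemma
\ref{l:cofree}(b), and identify the $E_2$-term and the abutment by
Proposition \ref{p:model}.
\end{proof}

Let $\calo_p^{fg}(G)\subseteq\calo_p(G)$ be the full subcategory of orbits
with finitely generated stabilizers. It equals $\calo_p^f(G)$ when all
$p$-subgroups of $G$ are locally finite, so the next theorem implies
Theorem \ref{ThB}.

\begin{Thm} \label{t:fg}
For every group $G$ and every $\Z G$-module $M$, the restriction map
$\Lambda^*(G;M)\to\hlim{\calo_p^{fg}(G)}*(F_M)$ is an isomorphism.
\end{Thm}

\begin{proof}
All of the orbits $G/\gen{x}$ lie in $\calo_p^{fg}(G)$. So after
restriction to this subcategory, $D^*(G,-)$ is still a resolution of $F_M$
by modules cofree on the same families, and its limit is still $D^*(G)$.
Apply Lemma \ref{l:cofree}(c) to the inclusion functor.
\end{proof}

Evaluating the same complex on orbits of a quotient group gives Theorem
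\ref{ThC}. To state it fully, let $K,L\le G$ and $u\in G$ be such that
$uKu^{-1}\le L$. As in \cite[Theorem 2.5(b)]{Ol}, we associate to the
$G$-map $\varphi_u\colon G/K\to G/L$, $vK\mapsto vu^{-1}L$, the
homomorphism $\Lambda^*(L;M)\to\Lambda^*(K;M)$ induced by $k\mapsto
uku^{-1}$ on groups and by $m\mapsto u^{-1}m$ on $M$.

\begin{Thm} \label{t:ext}
For every surjection of groups $\chi\colon G\to\Gamma$ and every
$\Z G$-module $M$, one has a first quadrant spectral sequence
	\[ E_2^{ij}=\hlim{\calo_p(\Gamma)}i
	\bigl(\Gamma/Q\mapsto\Lambda^j(\chi^{-1}(Q);M)\bigr)
	\Longrightarrow \Lambda^{i+j}(G;M). \]
\end{Thm}

\begin{proof}
Regard each object $Y=\Gamma/Q$ of $\calo_p(\Gamma)$ as the $G$-set
$G/\chi^{-1}(Q)$. For $x\in T_b(G)$, the image $\chi(\gen{x})$ is a
$p$-group, and $Y^{\gen{x}}=\map_\Gamma(\Gamma/\chi(\gen{x}),Y)$. So by
\eqref{e:Dn}, $D^*(G,-)$ is a complex of cofree $\calo_p(\Gamma)$-modules,
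with limit $D^*(G)$. By Lemma \ref{l:cofree}(b) and Proposition
\ref{p:model}, it remains to identify $H^*(D^*(G,G/K))$ with
$\Lambda^*(K;M)$, naturally in $G/K$.

Projection to $G/K$ shows that $T_b(G,G/K)\cong G\times_KT_b(K)$. So by
\eqref{e:Shapiro}, applied for each $b$, restriction to $K$ and the coset
$1K$ is a quasi-isomorphism $r_K\colon D^*(G,G/K)\to D^*(K)$. This gives
the identification on objects.

For $\varphi_u\colon G/K\to G/L$ as above, define a chain map $\theta$ from
$D^*(G,G/L)$ to itself by
	\[ (\theta f)(g,x,y)=u^{-1}\cdot f({}^ug,{}^ux,uy). \]
The same formula without $y$ defines $\theta'\colon D^*(L)\to D^*(K)$, and
$r_K\circ\varphi_u^*\circ\theta=\theta'\circ r_L$. The map $\theta'$ is
restriction to $uKu^{-1}$ followed by transport of structure, so it induces
the prescribed map on $\Lambda^*$ by Proposition \ref{p:model}. The map
$\theta$ is the usual conjugation on $C^*(G;N)$, for $N=N^b(G/L)$. It comes
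from right translation by $u^{-1}$ on the homogeneous bar resolution of
$\Z$, which lifts $\Id_\Z$ and hence is $\Z G$-homotopic to the identity.
The resulting homotopy is natural in $N$, so $\theta$ induces the identity
on $H^*(D^*(G,G/L))$. Thus $\varphi_u^*$ corresponds to $\theta'$ in
cohomology.
\end{proof}

We end with Theorem \ref{ThD}, in the stronger form given in \cite[Theorem
3.7]{Ol}.

\begin{Thm} \label{t:vanish}
Let $M$ be a module over a locally finite group $G$. Then
$\Lambda^*(G;M)=0$ under either of the following hypotheses.
\begin{enumerate}
\item[(a)] There is $H_0\in\Fin(G)$ such that $\Lambda^*(K;M)=0$ whenever
$H_0\le K\in\Fin(G)$.
\item[(b)] $M$ is a $\Z_{(p)}G$-module, and some $z\in G$ of order $p$ acts
trivially on $M$.
\end{enumerate}
\end{Thm}

\begin{proof}
Under (a), the $E_2$-term in Theorem \ref{t:union} is zero. By
\cite[Proposition 6.1(ii)]{JMO}, if $K$ is a finite group, and the kernel
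of its action on a $\Z_{(p)}K$-module $M$ has order divisible by $p$, then
$\Lambda^*(K;M)=0$. So (b) implies (a), with $H_0=\gen{z}$.
\end{proof}

\end{document}
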